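\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{Pf}{\par\noindent{\sc Proof.~}}{\hfill$\Box$\par\smallskip}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{constr}[defn]{Construction}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\cal O}}
\newcommand{\I}{{\cal I}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{On curves of small genus lying on many components of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
For all $r\ge3$ and $n\ge3$ we construct a smooth, connected, nondegenerate
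curve in $\P^r$ which lies on exactly $n$ irreducible components of the Hilbert
scheme and has genus $O_r(\log n)$ and degree $O_r((\log n)^{2/3})$. We also
show that this genus is the least possible, up to a factor $\log\log n$. The
curves come from morphisms of $\P^3$ to one fixed projective scheme; the
components through such a morphism count the solutions of a subset sum problem.
\end{abstract}

\section{Introduction}
A smooth curve need not be a smooth point of the Hilbert scheme: Mumford
\cite{Mu} found a component, parametrizing space curves, which is nowhere
reduced. Ellia, Hirschowitz and Mezzetti \cite{EHM} showed that the number of
components parametrizing smooth space curves grows faster than any polynomial
in the degree and the genus. Fantechi and Pardini \cite{FP} proved that many
components can meet at one point: for each $n\ge3$ and infinitely many $r$, some
smooth curve in $\P^r$ lies on exactly $n$ of them. Their curves lie on covers
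of degree $3^{n-1}$, and have genus at least exponential in $n$. Later Vakil
\cite{Va} realized every singularity type over $\Z$ at a smooth curve, in a
projective space depending on the singularity, and Kleppe \cite{Kl} described
all the components through a Buchsbaum space curve of diameter one.

Here we ask how large a curve must be in order to lie on $n$ components, and we
prove:

\smallskip\noindent
{\bf Theorem \ref{main}.} {\em
{\rm(1)} For every $r\ge3$ there is a constant $\kappa_r$ such that, for every
$n\ge3$, there is a smooth, connected, nondegenerate curve $C\subset\P^r$ lying
on exactly $n$ irreducible components of $\Hilb(\P^r)$, with
$$g(C)\le\kappa_r\log n,\qquad \deg C\le\kappa_r(\log n)^{2/3}.$$
{\rm(2)} There is an absolute constant $\kappa>0$ such that a smooth, connected
curve in any projective space, lying on $n\ge3$ components of the Hilbert
scheme, has genus at least $\kappa\log n/\log\log n$.}

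\smallskip
So in every $\P^r$, $r\ge3$, the least genus of a smooth curve on exactly $n$
components is $(\log n)^{1+o(1)}$. We have not been able to remove the factor
$\log\log n$. For the degree, (2) only gives a lower bound of order
$(\log n/\log\log n)^{1/2}$, and we do not prove that the exponent $2/3$ is
optimal.

The proof of (1) has three steps. In \S3 we write down one projective scheme
$V$ such that morphisms $\phi:\P^3\to V$ of degree $O(k)$ encode arbitrary subset
sum problems with $k^3$ weights. In \S4 we attach to $\phi$ a smooth variety
$Y_\phi\to\P^3$, of dimension independent of $\phi$, whose deformations come
from those of $\phi$. In \S5 we cut $Y_\phi$ down to a surface and then to a
curve, and project to $\P^3$. The surface acquires pinch points, which give the
curve extra first order deformations; these turn out to be obstructed, and so
create no new components. Part (2) follows from B\'ezout's theorem on a Severi
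variety.

The plan of cutting a variety with known moduli by hypersurfaces, and of showing
that the curve determines the variety and carries it along when deformed, is
that of \cite{FP}. Encoding equations by incidences of linear spaces goes back to
von Staudt and Mn\"ev \cite{Mn}, and recording incidences by blowing up is taken
from \cite{Va}. Tangent spaces to the Hilbert scheme at curves on surfaces with
ordinary singularities were studied by Zhang \cite{Zh}. Writing subset sum as a
system of quadrics is a standard device, as is counting components by B\'ezout's
theorem (for Hilbert schemes see e.g.\ \cite{Kw}).

\section{Notation and preliminaries}
We work over $\C$. A component is always a global irreducible component. We
write $S_l$ for the space of forms of degree $l$ on $\P^3$, and $\P(W)$ for the
space of lines in $W$. Line bundles are written additively, and $L\le L'$ means
that $L'-L$ is nef.

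Put $R=\C[[t]]$ and $R_j=R/(t^j)$. An {\em arc} through a point is a morphism
from $\operatorname{Spec}R$ sending the closed point to it. Deformations are over
$R$ unless another base is named, and isomorphisms between them are the identity
on the closed fibre. All our formal deformations carry an ample line bundle, so
we regard them as projective $R$-schemes.

\begin{lem}\label{count}
Let $M$ and ${\cal H}$ be schemes of finite type, let $U$ be an open subset of a
vector bundle over $M$ such that $\rho:U\to M$ is onto, and let
$\psi:U\to{\cal H}$ be a morphism. Assume that for all $\omega,\omega'\in U$:
\begin{enumerate}
\item every arc through $\psi(\omega)$ lifts to an arc through $\omega$;
\item if $\psi(\omega)=\psi(\omega')$, then $\rho(\omega)$ and $\rho(\omega')$
lie on the same components of $M$.
\end{enumerate}
Then $\psi(\omega)$ and $\rho(\omega)$ lie on the same number of components.
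\end{lem}
\begin{Pf}
Let $U'\subset U$ be open and $\omega\in U'$. If $\psi(\omega)$ were in the
closure of the constructible set ${\cal H}\setminus\psi(U')$, some arc through it
would have its generic point in that set, contradicting (1). Hence $\psi$ is
open. The components $U_i$ of $U$ are the preimages of those of $M$, and
$\psi^{-1}\psi(U_i)=U_i$ by (2). So the $\psi(U_i)$ are closed in the open set
$\psi(U)$ and irreducible, and none contains another. They are therefore the
components of $\psi(U)$, and $\psi(\omega)\in\psi(U_i)$ exactly when
$\omega\in U_i$.
\end{Pf}

\begin{rem}\label{known}{\rm
We shall use the following known facts about a smooth projective variety $Y$ of
dimension $\delta$ and a smooth closed subscheme $Z\subset Y$. Let
$T_Y\langle Z\rangle$ be the sheaf of vector fields tangent to $Z$; it controls
the deformations of the pair $(Y,Z)$.

(1) If $Z$ has codimension $\ge2$, every deformation of the blow-up
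$\sigma:Y'\to Y$ along $Z$ is the blow-up of a deformation of the pair. Indeed
$R\sigma_*T_{Y'}=T_Y\langle Z\rangle$, so tangent and obstruction spaces agree
(see \cite[\S9]{Ho}).

(2) If $H^2(Y,T_Y\otimes\I_Z)=0$, every deformation of $Z$ comes from a
deformation of the pair (see \cite[\S8]{Ho}, \cite[\S3.4]{Se}).

(3) If $E$ is a globally generated vector bundle and $L$ is ample, then
$H^i(Y,K_Y\otimes E\otimes\det E\otimes L)=0$ for $i>0$ (Griffiths; see
\cite[\S7.3]{La}).

(4) If $A_0$ is very ample, then $K_Y+(\delta+1)A_0$ is globally generated. For
$l\ge\delta+2$ the bundle $K_Y+lA_0$ embeds $Y$ as an intersection of quadrics
\cite[Theorem 1]{EL}.}
\end{rem}

\begin{lem}\label{ci}
Let $Y$ be smooth, projective and simply connected, of dimension $\delta\ge4$,
with $H^i(\O_Y)=0$ for $i>0$. Let $A_0$ be very ample, put
$A=K_Y+(2\delta+3)A_0$, and let $X\subset Y$ be a smooth surface cut out by
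$\delta-2$ sections of $3A$. Then:
\begin{enumerate}
\item $H^1(\I_X(lA))=0$ for all $l\in\Z$, and $H^2(T_Y\otimes\I_X)=0$;
\item $H^0(Y,A)=H^0(X,A)$, and in the embedding given by $A$ the variety $Y$ is
the intersection of the quadrics containing $X$;
\item $H^1(\O_X)=0$, $\Pic X$ is torsion free, and $\Pic Y\to\Pic X$ is
injective.
\end{enumerate}
\end{lem}
\begin{Pf}
By Kodaira vanishing and the assumption on $\O_Y$, we have $H^i(Y,lA)=0$ for
$0<i<\delta$ and all $l$. The Koszul complex then gives $H^1(\I_X(lA))=0$ for all
$l$, and $H^0(\I_X(lA))=0$ for $l\le2$. With remark \ref{known}, (4), this proves
(2).

The bundle $E=\Omega^1_Y(2A_0)$ is globally generated and has determinant
$K_Y+2\delta A_0$. So remark \ref{known}, (3) gives
$H^i(\Omega_Y^1(K_Y+lA))=0$ for $i,l>0$. Dually $H^i(T_Y(-lA))=0$ for $i<\delta$
and $l>0$, and the Koszul complex gives the rest of (1). Part (3) follows from
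the Lefschetz theorem.
\end{Pf}

\section{Moduli of morphisms}
In this section we prove theorem \ref{morph}, which produces points of a scheme
of morphisms lying on any given number of components. We first need rigid forms
of large degree, satisfying an equation which does not depend on the degree.
They come from the classical Latt\`es maps of the Fermat cubic.

\begin{lem}\label{lattes}
Let $k=(4^j-1)/3$, $j\ge0$. There are binary forms $a,b,c$ of degree $k$ with
$$xa^3+yb^3=(x+y)c^3$$
and such that $xy(x+y)abc$ has no multiple factor. If $x,y$ are two of the
coordinates of $\P^3$, the nonzero multiples of $(a,b,c)$ form an open subset of
the set of solutions of this equation in $(S_k)^3$.
\end{lem}
\begin{Pf}
Start from $a=b=c=1$. Given a solution with $X=xa^3$ and $Y=yb^3$ coprime, the
identity
$$X(X+2Y)^3-Y(2X+Y)^3=(X+Y)(X-Y)^3$$
shows that $\bigl(a(X+2Y),\,-b(2X+Y),\,c(X-Y)\bigr)$ is such a solution of degree
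$4k+1$. The map $(X:Y)$ has degree $3k+1$, so by Riemann--Hurwitz the preimage of
any three points has at least $3k+3$ elements. Hence the form $xy(x+y)abc$, of
degree $3k+3$, has distinct roots.

Let $(\dot a,\dot b,\dot c)\in(S_k)^3$ be a tangent vector to the scheme of
solutions at a nonzero multiple of $(a,b,c)$. Both $(a,b,c)$ and
$(\dot a,\dot b,\dot c)$ are orthogonal to $(xa^2,yb^2,-(x+y)c^2)$, whose entries
are coprime of degree $2k+1$. Their cross product is thus a polynomial multiple
of this vector; having degree $2k$, it vanishes. As $a,b,c$ are coprime,
$(\dot a,\dot b,\dot c)$ is a constant multiple of $(a,b,c)$. So the tangent
space is a line, and the last assertion follows.
\end{Pf}

\begin{constr}\label{V}{\rm
On $\P^3\times\P^3$, with coordinates $x_0,\dots,x_3$ on the first factor,
consider the direct sum of line bundles with fibre coordinates
$$a_i,b_i,c_i\in\O(0,1),\quad \tau\in\O,\quad p\in\O(-4,3),\quad
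q\in\O(-3,3),\quad u_i\in\O(-7,5),$$
where $i=1,2,3$. Let $V^0$ be the closed subset of its total space defined by
$$x_0a_i^3+x_ib_i^3=(x_0+x_i)c_i^3\quad(i=1,2,3),\qquad
p(x_0p-\tau q)=\sum_{i=1}^3u_ic_i.\eqno(*)$$
Let $V$ be the closure of $V^0$ in the projective completion of the bundle, with
its reduced structure. It is defined over $\Q$. We embed it over $\Q$ in a
projective space $\P(E)$, by a line bundle on the completion. After a Veronese
embedding, we may assume that $V$ is the zero set of quadrics with rational
coefficients. The degree of $\phi:\P^3\to V$ is that of $\phi^*\O_V(1)$.}
\end{constr}

\begin{thm}\label{morph}
For every $n\ge3$ there is a morphism $\phi:\P^3\to V$ of degree
$O((\log n)^{1/3})$ which lies on exactly $n$ components of $\Mor(\P^3,V)$.
\end{thm}
\begin{Pf}
Put $l=\lceil\log_2n\rceil$, and let $k$ be the least integer as in lemma
\ref{lattes} with $k^3\ge2l+1$. Then $k\ge5$ and $k=O((\log n)^{1/3})$.

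The morphisms to $V^0$ whose projection to $\P^3\times\P^3$ has bidegree $(1,k)$
form an open subset of $\Mor(\P^3,V)$, and they have degree $O(k)$. This subset
is $PGL_4\times({\cal B}\times{\cal S})/\C^*$. Here $PGL_4$ records the first
projection, ${\cal B}\subset(S_k)^4$ is the open set of quadruples without common
zeros, and ${\cal S}$ is the set of solutions of $(*)$ with
$$a_i,b_i,c_i\in S_k,\quad\tau\in\C,\quad p\in S_{3k-4},\quad q\in S_{3k-3},
\quad u_i\in S_{5k-7}.$$
So it suffices to find a point on exactly $n$ components of ${\cal S}$. By lemma
\ref{lattes} we may restrict to the open subset ${\cal S}'$ where each
$(a_i,b_i,c_i)$ is a nonzero multiple of $(a,b,c)(x_0,x_i)$.

On ${\cal S}'$ the forms $c_1,c_2,c_3$ generate the homogeneous ideal of a fixed
grid $Z$ of $k^3$ distinct points in the chart $x_0=1$. The monomials with degree
less than $k$ in each of $x_1,x_2,x_3$ are a basis of $\C^Z$, and only one of
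them has degree $3k-3$. By Lagrange interpolation, $S_{3k-3}\to\C^Z$ is therefore
onto, and the image of $S_{3k-4}$ is a hyperplane
$\sum_{P\in Z}\mu_P\,p(P)=0$ with all $\mu_P\ne0$. Put $z_P=\mu_Pp(P)$ and
$w_P=\mu_Pq(P)$. The last equation of $(*)$ can be solved for the $u_i$ exactly
when its left hand side vanishes on $Z$. Choosing linear splittings, we see that
${\cal S}'$ is the product of $(\C^*)^3$, of an affine space and of
$${\cal Q}=\Bigl\{(\tau,z,w)\in\C\times\C^Z\times\C^Z\ :\
z_P(z_P-\tau w_P)=0\ \hbox{for all }P,\ \ \sum z_P=0\Bigr\}.$$

Restrict to the open set where all $w_P\ne0$. There ${\cal Q}$ is the union, over
the subsets $T\subset Z$, of the closed sets
$${\cal Q}_T=\Bigl\{z_P=\tau w_P\ \hbox{for }P\in T,\quad
z_P=0\ \hbox{for }P\notin T,\quad\sum_{P\in T}w_P=0\Bigr\};$$
note that the points with $\tau=0$ lie in ${\cal Q}_\emptyset$. A nonempty
${\cal Q}_T$ is irreducible, and its points with $\tau\ne0$ determine $T$. So the
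nonempty ${\cal Q}_T$ are the distinct components. The number of those containing
$(0,0,w)$ is the number of subsets $T$ with $\sum_{P\in T}w_P=0$.

Now give $2l+1$ of the $w_P$ the values
$$1,2,\dots,2^{l-1},\qquad 1,2,\dots,2^{l-1},\qquad 2-n,$$
and give all the others the value $n$. A nonempty subset with sum zero contains
the weight $2-n$ and no weight $n$. It thus corresponds to a pair of integers in
$[0,2^l)$ with sum $n-2$. There are $n-1$ such pairs, and with the empty set we
get $n$ components.
\end{Pf}

\section{Moduli of blown-up varieties}
We now build a smooth family $\Y\to V$ which remembers $V$, in the sense of
proposition \ref{family}. Let $\lambda\subset E\otimes\O_V$ be the tautological
line bundle. By construction there is a rational subspace $Q\subset E\otimes E$
such that $V$ is the set of lines $\lambda$ with
$\lambda\otimes\lambda\subset Q$. Put $W=(E\otimes E)\oplus(E\otimes E)$.

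\begin{lem}\label{staudt}
There are finitely many nonzero proper subbundles $F_i$, $i\in I$, of
$W\otimes\O_V$ with the following properties.
\begin{enumerate}
\item If an element of $GL(W)$ carries $F_i(v)$ to $F_i(v')$ for all $i$, then
$v=v'$.
\item Let $\phi:\P^3\to V$ be a morphism. Let $F_{i,R}\subset W\otimes\O$ be
subbundles on $\P^3_R$ deforming the $\phi^*F_i$, with $F_{i,R}\subset F_{j,R}$
whenever $F_i\subset F_j$. Then, after an automorphism of $W\otimes R$ which is
the identity modulo $t$, we have $F_{i,R}=\phi_R^*F_i$ for a deformation
$\phi_R:\P^3_R\to V$ of $\phi$.
\end{enumerate}
\end{lem}
\begin{Pf}
Identify $E\otimes E$ with the first summand of $W$, and let
$\varepsilon_1,\varepsilon_2,\dots$ be a rational basis of $E$. The list begins
with the constant lines of a rational projective frame of $W$ and with
$\lambda\otimes\varepsilon_1$. Every further member will be the fibrewise sum or
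intersection, of constant rank, of two earlier ones; $0$ and $W$ are discarded.

By von Staudt's constructions every rational subspace of $W$ is obtained from
the frame in this way. We include $Q$, $E\otimes\varepsilon_1$, and the other
constant subspaces needed below. If $T$ is a rational automorphism of
$E\otimes E$ with graph $\Gamma_T$, and $F$ is a subbundle of $E\otimes E$, then
$$\bigl((F\oplus0)+\Gamma_T\bigr)\cap\bigl(0\oplus(E\otimes E)\bigr)=0\oplus TF,$$
$$\bigl((0\oplus TF)+\Gamma_{\rm id}\bigr)\cap\bigl((E\otimes E)\oplus0\bigr)
=TF\oplus0.$$
So we obtain in turn all the $\lambda\otimes\varepsilon_i$, their sum
$\lambda\otimes E$, its flip $E\otimes\lambda$, and the intersection
$\lambda\otimes\lambda$. This completes the list.

In (1) the automorphism fixes the frame, so it is a scalar, and
$\lambda(v)=\lambda(v')$.

In (2), if $F=F'+F''$ in the list, then $F'_R\oplus F''_R\to F_R$ is onto by
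Nakayama's lemma; dually, intersections are preserved. A deformation of a constant
subbundle is constant along $\P^3$, since the associated map to the Grassmannian
has its image in an affine open set. Hence we may assume that the frame is
undeformed, and then so are all the constant members. The deformation of
$\lambda\otimes\varepsilon_1$ lies in $E\otimes\varepsilon_1$, so it equals
$\lambda_R\otimes\varepsilon_1$ for a line subbundle $\lambda_R$. The remaining
members are given by the same formulas in $\lambda_R$. Finally the inclusion
$\lambda_R\otimes\lambda_R\subset Q$ says that $\lambda_R$ maps the reduced
scheme $\P^3_R$ to $V$.
\end{Pf}

\begin{constr}{\rm
Let $J$ be the set of pairs $(i,j)$ with $F_i\subset F_j$; it contains the
diagonal. Let $B$ be a projective space whose coordinate points are named $o_i'$,
$o_i''$ for $i\in I$ and $o_{ij}$ for $(i,j)\in J$. Let $B_i'$ be the span of
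$o_i'$ and the $o_{ij}$ with first index $i$, and let $B''_j$ be the span of
$o''_j$ and the $o_{ij}$ with second index $j$. In $V\times\P(W)\times B$ put
$$Z_i'=\P(F_i)\times B_i',\qquad Z_j''=\P(F_j)\times B_j''.$$
These have codimension $\ge2$. The $Z_i'$ are pairwise disjoint, and so are the
$Z_j''$. The scheme $Z_i'\cap Z_j''$ is $\P(F_i)\times\{o_{ij}\}$ if
$(i,j)\in J$, and is empty otherwise. Blow up the $Z_i'$, and then the strict
transforms $\tilde Z_j''$ of the $Z_j''$. All the centres are smooth over $V$. We
thus get a smooth projective morphism $\Y\to V$, whose formation commutes with
base change.

For $\phi:\P^3\to V$ put $Y_\phi=\P^3\times_V\Y$, and let $h$ be the pullback to
$Y_\phi$ of $\O_{\P^3}(1)$. The dimension $\delta$ of $Y_\phi$ does not depend on
$\phi$. Being an iterated blow-up of $\P^3\times\P(W)\times B$, the variety
$Y_\phi$ satisfies the assumptions of lemma \ref{ci} and has torsion free Picard
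group.}
\end{constr}

\begin{prop}\label{family}
{\rm(1)} There is a very ample line bundle $\xi$ on $\Y$ such that
$(\Y_v,\xi)\cong(\Y_{v'},\xi)$ only if $v=v'$.

{\rm(2)} Every deformation of $Y_\phi$ is isomorphic to $Y_{\phi_R}$ for a
deformation $\phi_R$ of $\phi$.
\end{prop}
\begin{Pf}
(1) Identify the Picard group of every fibre with the lattice $\Lambda$ generated
by the two hyperplane classes and the exceptional divisors. Let $\Gamma$ be the
set of automorphisms of $\Lambda$ induced by isomorphisms between fibres, and let
$s=\delta-3$. Choose a closed ball ${\cal K}$ in the open cone of real classes
which are ample on all fibres. For $\alpha\in{\cal K}$ and $v\in V$ the quadratic
form
$$D\mapsto 2(\alpha^{s-1}D)^2/\alpha^s-\alpha^{s-2}D^2,$$
computed on $\Y_v$, is positive definite by the Hodge index theorem. Intersection
numbers are locally constant in $v$, so these forms range over a compact set. An
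element of $\Gamma$ which fixes a point of ${\cal K}$ is an isometry between two
of them, so there are finitely many such elements. Hence some rational
$\alpha\in{\cal K}$ is fixed only by the identity. Let $\xi$ be a very ample line
bundle restricting to a multiple of $\alpha$ on the fibres.

An isomorphism $(\Y_v,\xi)\cong(\Y_{v'},\xi)$ now acts trivially on $\Lambda$. It
therefore descends to a pair of automorphisms of $\P(W)$ and of $B$. It also
preserves each exceptional divisor, which is the only effective divisor in its
class. So it carries $Z'_i(v)$ to $Z_i'(v')$ for all $i$, and lemma \ref{staudt},
(1) applies.

(2) Keep the names of the centres for their pullbacks by $\phi$. The variety
$Y_0=\P^3\times\P(W)\times B$ is rigid. By remark \ref{known}, (1), applied twice,
our deformation is obtained from $Y_{0,R}$ by blowing up deformations $Z'_{i,R}$
of the $Z_i'$, and then deformations $\tilde Z''_{j,R}$ of the $\tilde Z''_j$.

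The structure sheaf of $\tilde Z''_j$ has direct image $\O_{Z''_j}$ in $Y_0$, and
no higher direct images. So the direct image of $\O_{\tilde Z''_{j,R}}$ is flat
over $R$ with closed fibre $\O_{Z_j''}$. By Nakayama's lemma it is the structure
sheaf of a deformation $Z''_{j,R}\subset Y_{0,R}$ of $Z_j''$, and
$\tilde Z''_{j,R}$ is the strict transform of $Z''_{j,R}$.

Near a product of linear spaces, the Hilbert scheme of $\P(W)\times B$ is a
product of two Grassmannians. Applying this to the fibres over $\P^3_R$ we get
$$Z'_{i,R}=\P(F'_{i,R})\times B'_{i,R},\qquad
Z''_{j,R}=\P(F''_{j,R})\times B''_{j,R},$$
where the linear spaces $B'_{i,R}$ and $B''_{j,R}$ are constant along $\P^3$.

Let $(i,j)\in J$, and let $D_R$ be the intersection of $\tilde Z''_{j,R}$ with
the exceptional divisor over $Z'_{i,R}$. It is flat over $R$, and the map
$D_R\to\P(F'_{i,R})$ is a projective bundle on the closed fibre. This map is
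therefore smooth and onto. Since $D_R$ maps into $Z'_{i,R}\cap Z''_{j,R}$, we
conclude that $F'_{i,R}\subset F''_{j,R}$, and that $B'_{i,R}$ and $B''_{j,R}$
meet along a section through $o_{ij}$.

Taking $i=j$ gives $F'_{i,R}=F''_{i,R}$, so lemma \ref{staudt}, (2) applies. The
sections through the $o_{ij}$, together with arbitrary sections of $B'_{i,R}$
through $o_i'$ and of $B''_{j,R}$ through $o''_j$, form a basis of $B_R$. An
automorphism of $B_R$ makes them constant, and the centres become those of
$Y_{\phi_R}$.
\end{Pf}

\begin{lem}\label{size}
Let $k\ge\max(1,\deg\phi)$. On $Y=Y_\phi$ put $A_0=kh+\xi$ and
$A=K_Y+(2\delta+3)A_0$. Then $A_0$ is very ample, $A\ge A_0$, and
$$k^{3-j}\le h^jA^{\delta-j}\le O(k^{3-j})\qquad(j=0,1,2),$$
with a constant independent of $\phi$ and $k$.
\end{lem}
\begin{Pf}
The bundle $\xi$ embeds $\Y$ in some $\P^N$, hence $Y$ in $\P^3\times\P^N$. So
$A_0$ is very ample, and $A\ge A_0$ by remark \ref{known}, (4). This gives
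$h^jA^{\delta-j}\ge k^{3-j}h^3\xi^{\delta-3}\ge k^{3-j}$.

Choose $l$ such that $l\xi-K_{\Y/V}$ is ample and $\Y$ is cut out in
$\P(E)\times\P^N$ by forms of bidegree $(l,l)$. Then $K_Y\le lA_0$, so it is
enough to bound $h^jA_0^{\delta-j}$. Now $Y$ is cut out in $\P^3\times\P^N$ by
forms of bidegree $(lk,l)$, so it is a component of a complete intersection of
$N+3-\delta$ such forms. Computing on $\P^3\times\P^N$, we find that
$h^jA_0^{\delta-j}$ is at most
$l^{N+3-\delta}\,h^j(kh+\xi)^{N+3-j}=O(k^{3-j})$.
\end{Pf}

\section{The Hilbert scheme of curves in $\P^r$}
It remains to pass from $Y_\phi$ to a curve, and to bound the genus from below.

Let $X$ be a smooth projective surface. We say that $f:X\to\P^3$ {\em has only
pinch points} if the scheme $\Pi$ defined by the $2\times2$ minors of $df$ is
finite and reduced. By Whitney's theorem \cite[VII.4]{GG}, at a point of $\Pi$
there are then analytic coordinates in which
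$$f(u,v)=(u,uv,v^2).$$
Put $H=f^*\O(1)$, $N=K_X+4H$ and $X^*=X\setminus\Pi$. The map
$f^*T_{\P^3}\to N$ given by wedging with $df$ has image $\I_\Pi\otimes N$, and
identifies $N|_{X^*}$ with the normal bundle of the immersion $f|_{X^*}$. In the
above coordinates it is $(2v^2,-2v,u)$.

A deformation of an immersion over $R_j$ has no nontrivial automorphisms, and is
locally a deformation of a hypersurface. So its local liftings to $R_{j+1}$ form
a torsor under the normal bundle. We work with analytic sheaves in the next two
proofs.

For $\beta\in tR_j$ with $\beta^2=0$, define a deformation $f_\beta$ of the
immersion $(u,uv,v^2)$ of a punctured neighbourhood of the origin by
$$\Bigl(u,\ uv,\ v^2+\frac\beta u\Bigr)\ \hbox{ on }u\ne0,\qquad
\Bigl(u,\ uv-\frac\beta{2v},\ v^2\Bigr)\ \hbox{ on }v\ne0.$$
The two charts are glued by substituting $v+\beta/(2uv)$ for $v$ in the second
formula.

\begin{lem}\label{local}
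Let $\beta\in tR_{j+1}$ satisfy $\beta^2=\gamma t^j$ with $\gamma\in\C$, and let
$\bar\beta$ be its image in $R_j$.
\begin{enumerate}
\item The torsor of liftings of $f_{\bar\beta}$ to $R_{j+1}$ is represented, up
to sign, by the cocycle $\gamma/(4uv^2)$.
\item If $\gamma=0$, then on a smaller punctured neighbourhood every lifting is
$\theta\circ f_{\beta'}$, where $\beta'\equiv\beta$ modulo $t^j$ and $\theta$ is
a change of coordinates in the target which is the identity modulo $t^j$.
\end{enumerate}
\end{lem}
\begin{Pf}
The two formulas give local liftings. As $\beta^3=0$, after the substitution the
second one exceeds the first by $\beta^2\bigl(0,1/(4uv^3),1/(4u^2v^2)\bigr)$.
Applying $(2v^2,-2v,u)$ gives $-\beta^2/(4uv^2)$, which proves (1).

In (2), a lifting differs from $f_\beta$ by a section of $N$ on the punctured
neighbourhood, that is, by a holomorphic function of $u,v$. Adding a constant
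multiple of $t^j$ to $\beta$ changes this function by the same constant. Changes
of coordinates in the target change it by an arbitrary element of the
$\C\{u,uv,v^2\}$-module generated by $v^2,v,u$. Since
$\C\{u,v\}=\C\{u,uv,v^2\}+v\,\C\{u,uv,v^2\}$, this module is the maximal ideal of
$\C\{u,v\}$.
\end{Pf}

\begin{prop}\label{pinch}
Let $f:X\to\P^3$ have only pinch points, and let $C\subset X^*$ be a smooth
projective curve embedded by $f$. Assume that $C-4K_X-13H$ is ample. Then every
deformation of $C$ in $\P^3$ is induced by a deformation
$C_R\subset X_R\to\P^3_R$ of $C\subset X\to\P^3$.
\end{prop}
\begin{Pf}
Put $L=K_X+3H$. The sheaf $\I_\Pi\otimes L$ is a quotient of $f^*T_{\P^3}(-1)$,
so it is globally generated and $L$ is nef. By assumption $C-4H-K_X-iL$ is ample
for $0\le i\le3$. Hence $C-4H-iL$ has no higher cohomology for these $i$. In
particular, by duality,
$$H^1(X,N-C)=0.$$
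Two general sections of $\I_\Pi\otimes L$ define a finite scheme $\Pi'$ which is
reduced at the points of $\Pi$. The resolution
$$0\to\O(-3L)^2\to\O(-2L)^3\to\I_{\Pi'}^2\to0$$
gives $H^1(\I^2_{\Pi'}(C-4H))=0$. So the sections of $C-4H$ have arbitrary
$1$-jets at all the points of $\Pi$ simultaneously.

Let $C_j$ be the given deformation of $C$ modulo $t^j$. We construct inductively
compatible deformations $X_j^*\to\P^3_{R_j}$ of $f|_{X^*}$ containing $C_j$. Near
each $p\in\Pi$ they will have the form $\theta_p\circ f_{\beta_p}$, with
compatible changes of coordinates $\theta_p$ and compatible $\beta_p\in tR_j$
satisfying $\beta_p^2=0$.

Suppose this done for $j$. A local equation of $X_j^*$ in the ideal of $C_j$
lifts to the ideal of $C_{j+1}$. Thus the local liftings of $X_j^*$ which contain
$C_{j+1}$ form a torsor under $N-C$; let $o\in H^1(X^*,N-C)$ be its class. Lift
$\theta_p$ and $\beta_p$ to $R_{j+1}$, and write $\beta_p^2=\gamma_pt^j$. By lemma
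\ref{local}, (1), the class $o$ equals $\pm\gamma_p/(4uv^2)$ near $p$.

For $\alpha\in H^0(X,C-4H)$ the product $\alpha o$ lies in $H^1(X^*,K_X)$. By the
residue theorem \cite[Ch.~5, \S1]{GH} its residues add up to zero:
$$\sum_{p\in\Pi}\pm\frac{\gamma_p}4\,\frac{\partial\alpha}{\partial v}(p)=0.$$
The $1$-jets of $\alpha$ being arbitrary, every $\gamma_p$ is zero. So the torsor
is trivial near $\Pi$ and extends to $X$, where it is trivial because
$H^1(X,N-C)=0$. A global section gives $X^*_{j+1}$, and lemma \ref{local}, (2)
completes the induction.

In the limit we obtain elements $\beta_p\in R$ with $\beta_p^2=0$, so
$\beta_p=0$. Hence near $p$ each $X_j^*$ is the trivial deformation of a
punctured ball, mapped by $\theta_p\circ f$, and it extends across $p$. The
extensions are compatible, because their structure sheaves are the direct images
of those of the $X_j^*$. As $H$ is ample, GAGA and Grothendieck's existence
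theorem yield $X_R$.
\end{Pf}

\begin{constr}\label{param}{\rm
Fix $r\ge3$ and put $e=r-2$, so that $\dim S_e\ge r+1$. By lemma \ref{size} there
is a constant $\kappa'$, depending only on $r$, with
$e^23^{\delta-2}h^2A^{\delta-2}\le\kappa'k$ for all $k$ and $\phi$ as in that
lemma. Fix an integer $m>\max(12\delta,\kappa'^2)$.

For $k\ge e$, let $M$ be the reduced scheme of morphisms $\P^3\to V$ of degree at
most $k$. By Kodaira vanishing, the tuples
$$\omega=(\phi;\ s_1,\dots,s_{\delta-2};\ s;\ \nu_0,\dots,\nu_r),$$
with $s_i\in H^0(Y_\phi,3A)$, $s\in H^0(Y_\phi,mA)$ and $\nu_i\in S_e$, form a
vector bundle over $M$. Let $X\subset Y_\phi$ be the zero scheme of the $s_i$,
and $C\subset X$ that of $s$. Let $U$ be the set of tuples such that:
\begin{enumerate}
\item $X$ is a smooth surface and $C$ is a smooth curve;
\item $(\nu_0:\dots:\nu_3)$ defines a morphism $f:X\to\P^3$ which is birational
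onto its image, has only pinch points, none of them on $C$, and embeds $C$;
\item $\nu_0,\dots,\nu_r$ are linearly independent.
\end{enumerate}
These conditions are open, since the families involved are proper. (Birationality
means that some point of $X$ is a scheme-theoretic fibre of $f$.) Embedding $C$
by $(\nu_0:\dots:\nu_r)$ defines a morphism $\psi:U\to\Hilb(\P^r)$.}
\end{constr}

\begin{lem}\label{nonempty}
The projection $U\to M$ is onto. For $\omega\in U$, restriction gives an
isomorphism $S_e\cong H^0(C,eh)$. The curve $\psi(\omega)$ is connected and
nondegenerate, of degree $O_r(k^2)$ and genus $O_r(k^3)$.
\end{lem}
\begin{Pf}
Fix $\phi$, and let $\pi:Y\to\P^3$ be the projection of $Y=Y_\phi$; it is smooth.
For general $s_i$ and $s$, condition (1) holds by Bertini's theorem.

In the Grassmann bundle of tangent $2$-planes to $Y$, the planes on which $d\pi$
is not injective form a subscheme of codimension $2$, smooth outside codimension
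$6$. Consider the pairs $(y,(s_i))$ such that the $s_i$ vanish transversally at
$y$. Since $3A$ is very ample, they map smoothly to the Grassmann bundle by
taking $T_yX$. By generic smoothness, $\pi|_X$ has only pinch points for general
$s_i$, and a general $C$ avoids them.

The pairs of distinct points in a common fibre of $\pi$ form a variety of
dimension $2\delta-3$, and each of our very ample divisors imposes two conditions
on them. So $X$ contains at most a one-dimensional family of such pairs, and $C$
contains none. Thus $\pi|_X$ is birational onto its image and embeds $C$.

For general $\nu_i$, the map $(\nu_0:\dots:\nu_3)$ is the $e$-th Veronese
embedding of $\P^3$ followed by a general projection to $\P^3$. It is birational
on $\pi(X)$, embeds $\pi(C)$, and is a local isomorphism at the images of the
pinch points. Elsewhere $X$ is immersed in the Veronese space. Kleiman's
transversality theorem, applied to the Gauss map of this immersion and to its
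restriction to $C$, shows that the projection creates only pinch points, none on
$C$. So (2) holds, and (3) is clear.

Now let $\omega\in U$ be arbitrary. The curve $C$ is a complete intersection of
ample divisors, hence connected. As $A\ge eh$, the bundles $lA-eh$ are ample for
$l\ge3$. The Koszul complex and Kodaira vanishing give
$S_e=H^0(Y,eh)\cong H^0(C,eh)$, so $\psi(\omega)$ is nondegenerate. Finally
$K_X\le(3\delta-5)A$ by adjunction, so
$$\deg C=em3^{\delta-2}hA^{\delta-1},\qquad
2g(C)-2\le(3\delta+m)m3^{\delta-2}A^\delta,$$
and we conclude by lemma \ref{size}.
\end{Pf}

\begin{prop}\label{lift}
For every $\omega\in U$, each arc through $\psi(\omega)$ lifts to an arc through
$\omega$.
\end{prop}
\begin{Pf}
Let $C_R\subset\P^r_R$ be the arc. The first four coordinates embed $C_R$ in
$\P^3_R$. Since $K_X\le(3\delta-5)A$, $H=eh\le A$ and $m>12\delta$, the class
$C-4K_X-13H$ is ample. So proposition \ref{pinch} gives
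$C_R\subset X_R\to\P^3_R$. By lemma \ref{ci}, (1) and remark \ref{known}, (2),
$X_R$ lies in a deformation of $Y_\phi$. By proposition \ref{family}, (2), this
deformation is $Y_{\phi_R}$ for some $\phi_R$.

As $H^1(\O_X)=0$, a line bundle on $X$ has at most one extension to $X_R$. Hence
$\O_{X_R}(C_R)=mA$ and $\O_{C_R}(1)=eh$. Because $H^1(\I_X(lA))=0$ for all $l$,
sections of $\I_X(lA)$ lift to $\I_{X_R}(lA)$, and sections of $lA$ on $X_R$
extend to $Y_{\phi_R}$. So the $s_i$ lift to equations of $X_R$, and $s$ lifts to
a section cutting out $C_R$ on $X_R$.

By lemma \ref{nonempty} and Nakayama's lemma, $S_e\otimes R\to H^0(C_R,eh)$ is
onto. So the coordinates of $\P^r$ are given on $C_R$ by lifts of the $\nu_i$.
These data form the required arc.
\end{Pf}

\begin{prop}\label{unique}
If $\psi(\omega)=\psi(\omega')$, then the morphisms $\phi$ and $\phi'$ differ by
an automorphism of $\P^3$.
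\end{prop}
\begin{Pf}
The integral surfaces $f(X)$ and $f'(X')$ have degree at most $\kappa'k$. Both
contain the curve $f(C)=f'(C')$, whose degree is at least
$mk^2>(\kappa'k)^2$ by lemma \ref{size}. By B\'ezout's theorem they coincide, and
the curve is not contained in their singular locus. Both $X$ and $X'$ are the
normalization of this surface. So there is an isomorphism $X\cong X'$ over $\P^3$
which takes $C$ to $C'$.

This isomorphism preserves $mA$ and $eh$, hence $A$ and $h$ by lemma \ref{ci},
(3). By lemma \ref{ci}, (2) it extends to an isomorphism
$Y_\phi\cong Y_{\phi'}$ preserving $A$. The extension preserves $h$, again by
lemma \ref{ci}, (3). It also preserves the canonical class, hence $A_0$ and
$\xi$. It therefore covers an automorphism $\sigma$ of $\P^3$, and induces
isomorphisms $(\Y_{\phi(x)},\xi)\cong(\Y_{\phi'(\sigma x)},\xi)$ for all $x$.
Proposition \ref{family}, (1) gives $\phi=\phi'\circ\sigma$.
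\end{Pf}

We turn to the bound in the opposite direction.

\begin{prop}\label{upper}
There is an absolute constant $\kappa''$ such that, for all $r\ge3$, $g\ge3$ and
$4\le d\le2g-2$, the open subset of $\Hilb(\P^r)$ parametrizing smooth connected
curves of degree $d$ and genus $g$ has at most $g^{\kappa''g}$ components.
\end{prop}
\begin{Pf}
Let $\Sigma$ be the Severi variety of irreducible nodal plane curves of degree
$d$ and geometric genus $g$. It has pure dimension $3d+g-1$, and the degree of its
closure is the number $N_{d,g}$ of its members through $3d+g-1$ general points.

By the floor diagram formula (\cite{BM}; see \cite[Theorem 1.6]{FM}), $N_{d,g}$
is a sum over connected graphs on $\{1,\dots,d\}$ with $d+g-1$ edges. The edges
point upwards and have positive integer weights, and at each vertex the outgoing
weight exceeds the incoming weight by at most $1$. Each graph contributes the
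product of the squares of its weights, times its number of markings; a marking is
a class of linear orders on a set of $3d+g-1$ elements. The weights are at most
$d$, so there are at most $d^{3(d+g)}$ graphs, and
$$N_{d,g}\le d^{5(d+g)}(3d+g)!.$$

For $\Phi\in\Sigma$ let $\Delta$ be the set of nodes, and let $L$ be the pullback
of $\O(1)$ to the normalization. By adjunction $h^1(L)=h^0(\I_\Delta(d-4))$. Let
$S'=\C[x,y,z]$, and let ${\cal J}\subset S'$ be the ideal of the three partial
derivatives of $\Phi$. They define the reduced scheme $\Delta$, so their Koszul
complex on $\P^2$ is exact off a finite set. This gives
${\cal J}_{3d}=H^0(\I_\Delta(3d))$ and $H^1(\I_\Delta(3d))=0$. In particular
$\dim{\cal J}_{3d}$ is constant on $\Sigma$. Moreover, a form $G$ of degree $d-4$
vanishes on $\Delta$ exactly when
$(x^{2d+4}G,\,y^{2d+4}G,\,z^{2d+4}G)\in({\cal J}_{3d})^{\oplus3}$.

The subspace of $(S'_{3d})^{\oplus3}$ spanned by $({\cal J}_{3d})^{\oplus3}$ and
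by all these triples thus has dimension
$3\dim{\cal J}_{3d}+\dim S'_{d-4}-h^1(L)$. It is the image of a matrix with
$D=3\binom{3d+2}2$ rows, whose columns are constant or linear in $\Phi$. Hence
$\Sigma_i=\{h^1(L)\ge i\}$ is cut out in $\Sigma$ by forms of degree at most $D$.
By B\'ezout's theorem \cite[\S12.3]{Fu} it has at most $N_{d,g}D^{3d+g-1}$
components.

Let $T$ be a component of $\Sigma_i\setminus\Sigma_{i+1}$, with its reduced
structure, where $0\le i\le g$. The normalizations form a smooth family over $T$
on which $h^0(L)$ is constant. So the spaces $H^0(L)^{\oplus(r+1)}$ form a vector
bundle over $T$. The tuples of sections which define embeddings are an open subset
of it, and give an irreducible or empty family of curves in $\P^r$. Every smooth
connected curve of degree $d$ and genus $g$ belongs to one of these families,
because its general plane projection lies in $\Sigma$. The number of components
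is therefore at most $(g+1)N_{d,g}D^{3d+g-1}$, which is $g^{O(g)}$ since
$d\le2g-2$.
\end{Pf}

\begin{thm}\label{main}
{\rm(1)} For every $r\ge3$ there is a constant $\kappa_r$ such that, for every
$n\ge3$, there is a smooth, connected, nondegenerate curve $C\subset\P^r$ lying
on exactly $n$ irreducible components of $\Hilb(\P^r)$, with
$$g(C)\le\kappa_r\log n,\qquad \deg C\le\kappa_r(\log n)^{2/3}.$$
{\rm(2)} There is an absolute constant $\kappa>0$ such that a smooth, connected
curve in any projective space, lying on $n\ge3$ components of the Hilbert
scheme, has genus at least $\kappa\log n/\log\log n$.
\end{thm}
\begin{Pf}
(1) Take $\phi$ as in theorem \ref{morph}, and apply construction \ref{param} with
$k=\max(e,\deg\phi)=O_r((\log n)^{1/3})$. By lemma \ref{nonempty} there is
$\omega\in U$ over $\phi$. The curve $\psi(\omega)$ is smooth, connected and
nondegenerate, and has the stated degree and genus. The group $PGL_4$ is
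connected, so it preserves every component of $M$. Propositions \ref{lift} and
\ref{unique} thus verify the assumptions of lemma \ref{count}, and $\psi(\omega)$
lies on as many components as $\phi$, namely $n$.

(2) Such a curve $C$ is a singular point of the Hilbert scheme, so $r\ge3$ and
$H^1(N_C)\ne0$. As $N_C$ is a quotient of $\O_C(1)^{r+1}$, the very ample bundle
$\O_C(1)$ is special. Hence $g\ge3$ and $4\le\deg C\le2g-2$. Proposition
\ref{upper} gives $\log n\le\kappa''g\log g$, and the assertion follows.
\end{Pf}

\end{document}
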